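\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16.0cm,textheight=22.0cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\hDelta}{\varDelta}
\newcommand{\Pop}{{\mathbf P}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\rH}{\rho_{\mathbb{H}}}

\begin{document}

\title{Hyperbolic zero packing and the Hardy--Stein identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedenmalm showed that the discrepancy density for hyperbolic zero packing
satisfies $3.21\times10^{-5}<\rH\le0.12087$, and deduced that the universal
asymptotic variance $\Sigma^2=1-\rH$ is less than $1$. We give a short,
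self-contained proof of both estimates. The estimate from below comes from
one orthogonal projection and Green's formula, and we obtain it in the
stronger form $\rH\ge1/110$. The estimate from above comes from an explicit
lacunary polynomial, adapted from an example of Astala, Ivrii, Per\"al\"a,
and Prause.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
Throughout, $\D(0,r)$ is the open disk of radius $r$ about the origin, and
$\D:=\D(0,1)$. Area measure and the Laplacian are normalized as
$\diff A:=\pi^{-1}\diff x\diff y$ and $\hDelta:=\partial\bar\partial$. For
$z\in\D$ and $0<r<1$, we put
\[
\omega(z):=1-|z|^2,\qquad \diff m:=\frac{\diff A}{\omega},\qquad
L(r):=m(\D(0,r))=\log\frac1{1-r^2}.
\]
The symbol $\Ordo(1)$ stands for a quantity bounded by an absolute constant.

\subsection{A weighted Bergman space}
We write $\|\cdot\|$ for the norm of $L^2(\D,\omega\,\diff A)$, and $A^2_1$
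for the closed subspace of holomorphic functions. The monomials form an
orthogonal basis of $A^2_1$, with
\begin{equation}
\|z^n\|^2=\frac1{(n+1)(n+2)}.
\label{eq-monomial}
\end{equation}
Hence the orthogonal projection onto $A^2_1$ has the kernel
$\sum_{n\ge0}(n+1)(n+2)(z\bar\zeta)^n=2(1-z\bar\zeta)^{-3}$.

\subsection{The discrepancy density and the main result}
For $f$ holomorphic in $\D$, the \emph{discrepancy} of $f$ on $\D(0,r)$ is
\[
I_r(f):=\int_{\D(0,r)}(\omega|f|-1)^2\,\diff m.
\]
Hedenmalm \cite{Hed} defined the \emph{minimal discrepancy density for
hyperbolic zero packing} by
\[
\rH:=\liminf_{r\to1^-}\,\inf_h\frac{I_r(h)}{L(r)},
\]
with $h$ ranging over the polynomials. His main result
\cite[Theorem 1.5.3]{Hed} is that $3.21\times10^{-5}<\rH\le0.12087$. It is
contained in the following theorem, whose lower bound is about $280$ times
larger.

\begin{thm}
\label{thm-main}
We have $\frac1{110}\le\rH<0.12087$.
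\end{thm}

The idea behind the lower bound is this. Put $F=\omega|f|$ and
$G=\frac12\omega^2|f'|$. By Green's formula, the $m$-average of $F^{p-2}G^2$
is asymptotically $1+\frac1p$ times that of $F^p$. If $F$ and $G$ were bounded
and $F$ were close to $1$ on average, then the average of $G^2$ would be close
to each of $\frac32$, $\frac43$, and $\frac54$, which is impossible. A
projection makes $F$ and $G$ bounded at negligible cost in discrepancy.

\subsection{Asymptotic variance}
For $\nu\in L^\infty(\D)$, let
$\Pop\nu(z):=\int_\D\nu(\zeta)(1-z\bar\zeta)^{-2}\diff A(\zeta)$ be the
Bergman projection. With $g_r(z):=g(rz)$ and
$\|\sum a_nz^n\|_{H^2}^2:=\sum|a_n|^2$, McMullen's asymptotic variance
\cite{McM} and its universal bound \cite{AIPP} are
\[
\sigma^2(g):=\limsup_{r\to1^-}\frac{\|g_r\|_{H^2}^2}{L(r)},\qquad
\Sigma^2:=\sup\big\{\sigma^2(\Pop\nu):\,\|\nu\|_{L^\infty(\D)}\le1\big\}.
\]

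\begin{thm}
{\rm(Hedenmalm \cite{Hed})} The two constants are related by $\Sigma^2=1-\rH$.
\label{thm-variance}
\end{thm}

Thus Theorem \ref{thm-main} gives $\Sigma^2\le109/110$. By Ivrii's work
\cite{Ivr}, the largest dimension of a $k$-quasicircle is
$1+\Sigma^2k^2+\mathrm{o}(k^2)$ as $k\to0$, which explains the interest in
such bounds. Theorem \ref{thm-variance} plays no part in our proof of Theorem
\ref{thm-main}.

\subsection{Comparison with earlier work}
The lower bound in \cite[Section 5]{Hed} is obtained locally. A gradient
estimate on a small disk is found by numerical evaluation of reproducing
kernel series. Three cases are then distinguished according to the size of
$f$, and the resulting inequality is modified, moved around by M\"obius maps,
and integrated. The upper bound is deduced there from the estimate
$\Sigma^2\ge0.87913$ of \cite{AIPP} and the inequality $\Sigma^2\le1-\rH$,
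whose proof invokes a theorem that Wennman \cite{Wen} established by
$\bar\partial$-methods. We know of no other published proof that $\rH>0$; an
argument of Borichev is mentioned in \cite{Hed} without details. Our proof of
the lower bound is global, and needs no case distinction, M\"obius averaging,
or numerical work.

The ingredients have the following sources. Lemma \ref{lem-identity} is a
weighted form of the classical Hardy--Stein identity \cite{Ste}. Its case
$p=2$ corresponds to McMullen's formula for the variance in terms of higher
derivatives \cite[Section 6]{McM}, and its Fock space analogue is due to
Carlen \cite{Car}. The projection in Lemma \ref{lem-projection} is suggested
by the variational equation for minimizers in \cite[Subsection 1.5]{Hed}. It
amounts to one step of the alternating projection method of phase retrieval
\cite{GS}. The derivative bound in that lemma is a standard kernel estimate;
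see Kalaj and Vujadinovi\'c \cite{KV}. The closest earlier argument is in
\cite[Subsection 2.3]{AIPP}, where this derivative bound and Hardy's identity
for $p=2$ give $\Sigma^2\le6$. What we add is the simultaneous use of the
exponents $p=2,3,4$, which makes the discrepancy itself appear.

The example behind the upper bound, and its constant, are those of
\cite{AIPP}. We only recast the example as a polynomial, so that no passage
through $\Sigma^2$ is needed. Neither bound is expected to be sharp: the
recent preprint \cite{Hed2} reports the discrepancy $0.0523\ldots$ for a
hyperbolic lattice, and proposes the conjectural lower bound $0.0522\ldots$.

\subsection{Structure of the paper}
Sections \ref{sec-identity} and \ref{sec-projection} contain one lemma each,
and Theorem \ref{thm-main} is proved in Section \ref{sec-proof}. Section
\ref{sec-variance} is a supplement, in which we recover Theorem
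\ref{thm-variance} from the same projection.

\section{An identity of Hardy--Stein type}
\label{sec-identity}

\subsection{Green's formula for powers of the modulus}
To a holomorphic function $f$ we associate the functions
\begin{equation}
F:=\omega|f|,\qquad G:=\tfrac12\,\omega^2|f'|.
\label{eq-FG}
\end{equation}

\begin{lem}
\label{lem-identity}
If $f$ is holomorphic in a neighborhood of $\bar\D$ and $p\ge2$, then
\[
\int_\D F^{p-2}G^2\,\diff m=\Big(1+\frac1p\Big)\int_\D F^p\,\diff m
-\Big(1+\frac1p\Big)^2\int_\D F^p\,\diff A.
\]
\end{lem}

\begin{proof}
The functions $|f|^p$ and $\omega^{p+1}$ are $C^2$-smooth on $\bar\D$, with
\[
\hDelta|f|^p=\frac{p^2}{4}|f|^{p-2}|f'|^2,\qquad
\hDelta\omega^{p+1}=p(p+1)\,\omega^{p-1}-(p+1)^2\omega^p.
\]
As $\omega^{p+1}$ and its gradient vanish on the unit circle, Green's formula
gives
$\int_\D\omega^{p+1}\hDelta|f|^p\,\diff A
=\int_\D|f|^p\hDelta\omega^{p+1}\,\diff A$. Now divide by $p^2$.
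\end{proof}

\section{Dilation and projection}
\label{sec-projection}

\subsection{Reduction to functions with controlled derivative}
For $f\in A^2_1$, we also use the \emph{tight discrepancy} of \cite{Hed},
\begin{equation}
I_r^*(f):=\int_\D\big(\omega|f|-1_{\D(0,r)}\big)^2\diff m
=L(r)-2\int_{\D(0,r)}|f|\,\diff A+\|f\|^2.
\label{eq-tight}
\end{equation}
Evidently $I_r(f)\le I_r^*(f)$.

\begin{lem}
\label{lem-projection}
Given $0<r<1$ and a polynomial $h$, there is a function $f$, holomorphic in a
neighborhood of $\bar\D$, such that
\[
I_r(f)\le I_r(h)+1,\qquad |f(0)|\le2,\qquad
|f'(z)|\le\frac{6}{(1-r^2|z|^2)^2}\quad\text{for }z\in\D.
\]
\end{lem}

\begin{proof}
First we dilate. With $g(z):=r^2h(rz)$ and $\epsilon:=r^{-2}-1$, expanding the
square and changing variables gives
\[
I_r(h)=L(r)-2\int_\D|g|\,\diff A+\int_\D|g|^2(\omega+\epsilon)\,\diff A.
\]
We subtract this from $I_r^*(g)$ and use $2t-\epsilon t^2\le1/\epsilon$:
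\begin{equation}
I_r^*(g)-I_r(h)\le\int_{\D\setminus\D(0,r)}\big(2|g|-\epsilon|g|^2\big)\diff A
\le\frac{1-r^2}{\epsilon}=r^2<1.
\label{eq-dilation}
\end{equation}

Next we project. Choose a measurable function $\mu$ with $|\mu|=1_{\D(0,r)}$
such that $g=\mu|g|$ on $\D(0,r)$. Let $f$ be the orthogonal projection of
$\mu/\omega$ onto $A^2_1$, that is,
\begin{equation}
f(z):=2\int_{\D(0,r)}\frac{\mu(\zeta)}{(1-z\bar\zeta)^3}\,\diff A(\zeta).
\label{eq-f}
\end{equation}
This function is holomorphic for $|z|<1/r$, and $|f(0)|\le2$. By the triangle
inequality, and because $f$ is the element of $A^2_1$ nearest to $\mu/\omega$,
\begin{equation}
I_r(f)\le\|f-\mu/\omega\|^2\le\|g-\mu/\omega\|^2=I_r^*(g)\le I_r(h)+1.
\label{eq-nearest}
\end{equation}
Finally, we differentiate \eqref{eq-f} and apply Parseval's formula to
$(1-z\bar\zeta)^{-2}=\sum_n(n+1)(z\bar\zeta)^n$:
\[
|f'(z)|\le6\int_{\D(0,r)}\frac{\diff A(\zeta)}{|1-z\bar\zeta|^4}
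=6\sum_{n=0}^{\infty}(n+1)r^{2n+2}|z|^{2n}=\frac{6r^2}{(1-r^2|z|^2)^2}.
\qedhere
\]
\end{proof}

\begin{rem}
Since $g$ is a polynomial, \eqref{eq-dilation} shows that $I_r$ may be replaced
by $I_r^*$ in the definition of $\rH$. This is the theorem of Wennman
\cite{Wen} mentioned above. His method also bounds the degree of nearly
extremal polynomials, which ours does not.
\end{rem}

\section{The proof of the estimates on $\rH$}
\label{sec-proof}

\subsection{The estimate from below}
We combine the two lemmas.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm-main}]
Fix $0<r<1$ and a polynomial $h$. Let $f$ be given by Lemma
\ref{lem-projection}, and $F,G$ by \eqref{eq-FG}. Since $1-r^2|z|^2$ is at
least as large as both $\omega(z)$ and $1-r^2$, we have
\begin{equation}
G\le3\quad\text{and}\quad G\le\frac{3\,\omega^2}{(1-r^2)^2}\quad\text{on }\D.
\label{eq-G}
\end{equation}
Also $F\le8$, because
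$|f(z)|\le2+6\int_0^{|z|}(1-t^2)^{-2}\diff t\le2+6/\omega(z)$.

In particular, the last term in Lemma \ref{lem-identity} is $\Ordo(1)$ for
$p=2,3,4$. Adding these three identities with the coefficients $12$, $-24$,
$12$, we obtain
\begin{equation}
12\int_\D(1-F)^2G^2\,\diff m=\int_\D Q(F)\,\diff m+\Ordo(1),
\qquad Q(t):=18t^2-32t^3+15t^4.
\label{eq-key}
\end{equation}

On the left-hand side of \eqref{eq-key}, the disk $\D(0,r)$ contributes at
most $108\,I_r(f)$, as $G\le3$. The remaining annulus contributes $\Ordo(1)$,
since $F\le8$ and, by \eqref{eq-G},
\[
\int_{\D\setminus\D(0,r)}G^2\,\diff m\le\frac{9}{(1-r^2)^4}
\int_0^{1-r^2}s^3\,\diff s=\frac94.
\]

On the right-hand side, $Q\ge0$ because $32^2<4\cdot18\cdot15$. Moreover,
$15t^2-2t-1=14t^2+(1-t)^2-2\ge-2$, so that
\[
Q(t)=1+(1-t)^2(15t^2-2t-1)\ge1-2(1-t)^2.
\]
Hence
$\int_\D Q(F)\,\diff m\ge\int_{\D(0,r)}Q(F)\,\diff m\ge L(r)-2I_r(f)$.

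Comparing the two sides, we find that
\[
L(r)\le110\,I_r(f)+\Ordo(1)\le110\,I_r(h)+\Ordo(1),
\]
uniformly in $r$ and $h$. As $L(r)\to+\infty$ when $r\to1^-$, this gives
$\rH\ge1/110$.
\end{proof}

\subsection{The estimate from above}
Following \cite{AIPP}, we use lacunary frequencies with ratio $20$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-main}]
Put $n_j:=20^j$, $q:=20^{-1/19}$, $r_j:=q^{1/n_j}$, and
\[
h_N(z):=\sum_{j=1}^Nn_jz^{n_j-2}.
\]
By \eqref{eq-monomial}, $\|h_N\|^2=\sum_{j=1}^Nn_j/(n_j-1)\le N+1$. By Cauchy's
formula for the coefficients, the mean of $|h_N|$ over the circle $|z|=t$ is at
least $n_jt^{n_j-2}$ for each $j=1,\ldots,N$. Therefore
\[
\int_{r_{j-1}<|z|<r_j}|h_N|\,\diff A\ge\int_{r_{j-1}}^{r_j}2n_jt^{n_j-1}\diff t
=2(q-q^{20})=\frac{19}{10}\,q=:b.
\]
Summing over $j$ and using \eqref{eq-tight}, we get
\[
I_{r_N}(bh_N)\le I^*_{r_N}(bh_N)\le L(r_N)-2b^2N+b^2(N+1).
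\]
Since $r_N\to1$ and $L(r_N)=N\log20+\Ordo(1)$, it follows that
\[
\rH\le1-\frac{b^2}{\log20}=1-\frac{3.61\cdot20^{-2/19}}{\log20}
<1-\frac{3.61\cdot0.72954}{2.995733}<0.12087.
\]
This completes the proof of Theorem \ref{thm-main}.
\end{proof}

\section{The relation with asymptotic variance}
\label{sec-variance}

\subsection{Duality and Baire category}
The duality used below is that of \cite[Section 4]{Hed}. The explicit gluing
construction given there is replaced by Baire's theorem.

\begin{proof}[Proof of Theorem \ref{thm-variance}]
Let $B$ be the closed unit ball of $L^\infty(\D)$. For $\nu\in B$, write
$g=\Pop\nu=\sum a_nz^n$, so that $a_n=(n+1)\int_\D\nu\,\bar z^n\diff A$, and put
$h:=\sum(n+1)a_nr^nz^n$. Then $\|h\|\le\|g_r\|_{H^2}$ by \eqref{eq-monomial},
and
\[
\|g_r\|_{H^2}^2=\int_\D\nu(z)\overline{h(rz)}\,\diff A(z)
\le r^{-2}\int_{\D(0,r)}|h|\,\diff A.
\]
So \eqref{eq-tight} gives $I_r(r^2h)\le L(r)-r^4\|g_r\|_{H^2}^2$. As $h$ is a
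uniform limit of polynomials on $\D(0,r)$, we conclude that
$\sigma^2(g)\le1-\rH$.

In the other direction, start with a polynomial $h$, and take $\mu$ and $f$ as
in the proof of Lemma \ref{lem-projection}. Since $\|\mu/\omega\|^2=L(r)$,
Pythagoras' theorem and \eqref{eq-nearest} give $\|f\|^2\ge L(r)-I_r(h)-1$.
With $c_n:=\int_\D\mu\,\bar z^n\diff A$, Bessel's inequality gives
$\sum(n+1)|c_n|^2\le1$, whence
\[
\|f\|^2=\sum_{n\ge0}(n+1)(n+2)|c_n|^2\le\|\Pop\mu\|_{H^2}^2+1.
\]
The function $\nu(z):=\mu(rz)$ lies in $B$ and $\Pop\mu=r^2(\Pop\nu)_r$, so
$\|(\Pop\nu)_r\|_{H^2}^2\ge L(r)-I_r(h)-2$. By the definition of $\rH$, there
are thus radii $R_j\to1^-$ and functions $\nu_j\in B$ such that
\[
\liminf_{j\to\infty}V_j(\nu_j)^2\ge1-\rH,\qquad\text{where}\quad
V_j(\nu):=L(R_j)^{-1/2}\|(\Pop\nu)_{R_j}\|_{H^2}.
\]
In the $L^1(\D)$ metric, $B$ is complete and each seminorm $V_j$ is continuous.
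Hence the sets
\[
U_k:=\big\{\nu\in B:\,V_j(\nu)^2>1-\rH-\tfrac1k\text{ for some }j\ge k\big\}
\]
are open. To see that they are dense, fix $\nu\in B$ and $0<s<1$, and let
$\tilde\nu_j$ equal $\nu$ on $\D(0,s)$ and $\nu_j$ elsewhere. Then
$\|\tilde\nu_j-\nu\|_{L^1(\D)}\le2(1-s^2)$. Also
$|\Pop(\tilde\nu_j-\nu_j)|\le2(1-s)^{-2}$ on $\D$, so
$V_j(\tilde\nu_j-\nu_j)\to0$, and $\tilde\nu_j\in U_k$ for large $j$. By
Baire's theorem, some $\nu$ lies in every $U_k$, and then
$\sigma^2(\Pop\nu)\ge1-\rH$.
\end{proof}

\end{document}
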